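\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\age}{\operatorname{age}}

\title[Primitive automorphisms in odd dimension]{Primitive automorphisms of positive entropy on rational varieties of odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oguiso and Truong raised the problem of finding smooth projective rational varieties with an automorphism of positive entropy that preserves no fibration. They gave an example in dimension $3$, and Oguiso gave examples in all even dimensions. We construct examples in every dimension divisible by $3$, hence in infinitely many odd dimensions. They are obtained from powers of an elliptic curve by dividing by a complex reflection group. We also determine the exact range of all such constructions. A rationally connected $n$-fold with a primitive automorphism of positive entropy induced from an abelian variety exists if and only if $n$ is divisible by $2$, $3$ or $5$.
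\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A problem of Oguiso and Truong \cite{OT,Og1} asks for smooth complex projective rational varieties with a primitive automorphism of positive topological entropy. Following Zhang \cite{Zh}, an automorphism $f$ of $X$ is called \emph{imprimitive} if there are a dominant rational map $\pi\colon X\dashrightarrow Y$ with $0<\dim Y<\dim X$ and a birational transformation $f_Y$ of $Y$ such that $\pi\circ f=f_Y\circ\pi$. Otherwise $f$ is \emph{primitive}.

Rational surfaces provide many examples; see \cite{BK,McM}. The first threefold was found in \cite{OT}. It is a resolution of $E^3/\mu_6$, where $E$ is the elliptic curve with $j=0$. Oguiso \cite{Og2} then treated all even dimensions by means of Hilbert schemes of points on surfaces. In the remaining dimensions, his examples are birational transformations rather than automorphisms. In this paper we solve the problem for all odd multiples of $3$, and we find all the dimensions in which a rationally connected example can come from an abelian variety.

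Let us say that $f$ is \emph{induced from an abelian variety} if there are an abelian variety $A$, an automorphism $F$ of the variety $A$ and a dominant rational map $\varphi\colon A\dashrightarrow X$ such that $\varphi\circ F=f\circ\varphi$. The map $\varphi$ is not required to be Galois, or even generically finite.

\begin{maintheorem}[Theorems \ref{existence} and \ref{obstruction}]
Let $n\geq 2$ be an integer.
\begin{enumerate}
\item[(i)] If $n$ is divisible by $2$ or $3$, there is a smooth projective rational variety of dimension $n$ with an automorphism of positive entropy, induced from an abelian variety, all of whose positive powers are primitive.
\item[(ii)] If $n$ is divisible by $5$, the same holds with ``rationally connected'' in place of ``rational''.
\item[(iii)] If $n$ is prime to $30$, no primitive automorphism of positive entropy of a smooth projective uniruled $n$-fold is induced from an abelian variety.
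\end{enumerate}
\end{maintheorem}

The new dimensions in (i) are $9,15,21,\ldots$. The theorem is not a complete solution of the original problem. We do not prove that the varieties in (ii) are rational, and (iii) does not exclude examples of a different origin.

The construction uses the complex reflection group $G=G(6,1,k)$. It acts on $E^k$ with quotient $\PP^k$, which has no automorphism of positive entropy. We let it act diagonally on $r$ copies of $E^k$ instead, so that its centralizer contains $\mathrm{SL}_r(\ZZ)$. The quotient is then the $k$-th symmetric power of $E^r/\mu_6$. Passing to symmetric powers is the idea of \cite{Og2} in the case of surfaces. We prove primitivity on the abelian variety, by showing that an invariant fibration must be linear.

For (iii), we first show that a primitive automorphism of positive entropy induced from an abelian variety is a Kummer example in the sense of Cantat and Zeghib \cite{CZ}. As in the work of Koll\'ar and Larsen \cite{KL}, the Reid--Tai criterion then yields a group element of age less than $1$. Such an element moves an abelian subvariety of dimension at most $5$, and primitivity turns this bound into a divisibility condition on $n$.

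The paper is organized as follows. Section \ref{sec:group} introduces the group and the automorphism. In Section \ref{sec:fib} we prove primitivity, and in Section \ref{sec:rat} we deduce (i) and (ii). Section \ref{sec:kummer} contains the reduction to finite quotients, and Section \ref{sec:age} the proof of (iii). In Section \ref{sec:rest} we discuss the dimensions prime to $6$.

\section{The group, the lattice and the automorphism}\label{sec:group}

We work over $\CC$ and write $h(f)$ for the topological entropy. If $F$ is an automorphism of the variety underlying an abelian variety $A=V/\Lambda$, we denote its linear part by $dF\in\mathrm{GL}(V)$. If $\lambda_1,\ldots,\lambda_n$ are the eigenvalues of $dF$, then
\begin{equation}\label{entropy}
h(F)=2\sum_{|\lambda_i|>1}\log|\lambda_i|.
\end{equation}
We will use the following consequence of the Gromov--Yomdin theorem and of the comparison theorem for dynamical degrees of Dinh and Nguy\^en.

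\begin{theorem}[\textit{cf.} \cite{DN}]\label{comparison}
Let $F$ and $f$ be automorphisms of smooth projective varieties $X'$ and $X$, and let $\varphi\colon X'\dashrightarrow X$ be a dominant rational map with $\varphi\circ F=f\circ\varphi$. Then $h(f)\leq h(F)$, with equality if $\dim X=\dim X'$.
\end{theorem}

Put $\omega=e^{2\pi i/3}$, $\OO=\ZZ[\omega]$, $K=\QQ(\omega)$ and $E=\CC/\OO$. The group $\mu_6=\OO^\times$ acts on every power of $E$ by scalars. Fix $r\in\{2,3,5\}$ and $k\geq1$, and set
\[
V=\CC^r\otimes\CC^k,\qquad \Lambda=\OO^r\otimes_\OO\OO^k,\qquad A_{r,k}=V/\Lambda=(E^r)^k .
\]
Let $G=G(6,1,k)=\mu_6^k\rtimes S_k$ be the group of monomial matrices of size $k$ whose non-zero entries lie in $\mu_6$. It acts irreducibly on $\CC^k$. We let it act on $V$ through the second factor, so that
\begin{equation}\label{sym}
A_{r,k}/G=\Sym^k(E^r/\mu_6).
\end{equation}

The number $p=2r+1$ is prime. For $\zeta=e^{2\pi i/p}$, the element $\alpha=(1+\zeta)(1+\zeta^{-1})$ is a unit of degree $r$ over $\QQ$. Its conjugates are the distinct positive numbers
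\[
\alpha_j=4\cos^2(\pi j/p),\qquad j=1,\ldots,r .
\]
Let $M\in\mathrm{SL}_r(\ZZ)$ be the matrix of multiplication by $\alpha$ on $\ZZ[\alpha]$. For $r=3$, its characteristic polynomial is $x^3-5x^2+6x-1$.

\begin{lemma}\label{matrix}
For every $N\geq1$, the characteristic polynomial of $M^N$ is irreducible over $K$. No eigenvalue of $M$ has modulus $1$.
\end{lemma}

\begin{proof}
The $r$ conjugates $\alpha_j^N$ of $\alpha^N$ are distinct, so the polynomial is irreducible over $\QQ$. The real field $\QQ(\alpha^N)$ does not contain the quadratic field $K$, so the two fields are linearly disjoint. Finally, the $\alpha_j$ are positive and irrational.
\end{proof}

The matrix $M\otimes1$ defines an automorphism $F$ of $A_{r,k}$ commuting with $G$, and hence an automorphism of $A_{r,k}/G$. Every automorphism of a projective variety lifts to its functorial resolution of singularities, which is projective \cite[Chapter 3]{Ko2}.

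\begin{definition}
We denote by $X_{r,k}$ the functorial resolution of $A_{r,k}/G$, and by $f_{r,k}$ its automorphism induced by $F$.
\end{definition}

Thus $\dim X_{r,k}=rk$. By \eqref{entropy} and Theorem \ref{comparison},
\begin{equation}\label{positive}
h(f_{r,k})=2k\sum_{\alpha_j>1}\log\alpha_j>0 .
\end{equation}

\section{Invariant fibrations}\label{sec:fib}

We begin with a standard fact.

\begin{lemma}\label{linear}
Let $Z$ be an irreducible subvariety of an abelian variety $V/\Lambda$. Suppose that the tangent space of $Z$ at a general point is a fixed subspace $W\subset V$. Then $Z$ is a translate of an abelian subvariety with tangent space $W$.
\end{lemma}

\begin{proof}
Near a general point $z$, the variety $Z$ coincides with the image of an open subset of $z+W$. By analytic continuation it contains the whole image of $z+W$. The Zariski closure $B$ of the image of $W$ is an abelian subvariety, and $z+B\subset Z$. Since $\dim B\geq\dim W=\dim Z$, we have $Z=z+B$.
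\end{proof}

\begin{proposition}\label{primitive}
For every $N\geq1$, the automorphism $f_{r,k}^N$ is primitive.
\end{proposition}

\begin{proof}
Write $A=A_{r,k}$ and $u=F^N$. If $f_{r,k}^N$ is imprimitive, we obtain a dominant rational map $\psi\colon A\dashrightarrow Y$ and a birational transformation $f_Y$ of $Y$ such that
\[
\psi\circ u=f_Y\circ\psi,\qquad \psi\circ g=\psi\quad(g\in G),
\]
and such that $s=rk-\dim Y$ satisfies $0<s<rk$. Consider the rational map
\[
\gamma\colon A\dashrightarrow \mathrm{Gr}(s,V),\qquad x\longmapsto\ker d_x\psi .
\]
It is equivariant for $u$ and for $G$. These act by automorphisms on both sides, so the largest open set $U$ on which $\gamma$ is defined is invariant.

\emph{Step} 1. We show that $\gamma$ is constant. Let $x\in U$ be a torsion point. Then $u^m(x)=x$ for some $m\geq1$, so the subspace $\gamma(x)$ is stable under $u^m$. As $u$ is diagonalizable with positive eigenvalues, $u$ and $u^m$ have the same eigenspaces, and hence the same stable subspaces. Thus $\gamma(u(x))=u(\gamma(x))=\gamma(x)$. Torsion points are dense, so $\gamma\circ u=\gamma$ on $U$.

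By Lemma \ref{matrix}, $u$ is a hyperbolic automorphism of the real torus $A$. It is therefore ergodic and has a dense orbit. This orbit lies in $U$, and $\gamma$ is constant on it. Hence $\gamma$ is constant; let $W$ be its value.

\emph{Step} 2. The subspace $W$ is stable under $G$. Since $\CC^k$ is an irreducible $G$-module, $W=W_0\otimes\CC^k$ for some subspace $W_0\subset\CC^r$. Since $W$ is stable under $u$, the subspace $W_0$ is stable under $M^N$.

Lemma \ref{linear}, applied to a component of a general fiber of $\psi$, shows that $W$ is spanned by $W\cap\Lambda$. So $W$ is defined over $K$. The same is true of its intersection with $\CC^r\otimes(1,0,\ldots,0)$, and hence of $W_0$. By Lemma \ref{matrix}, $W_0$ is $0$ or $\CC^r$. This contradicts $0<s<rk$.
\end{proof}

\section{Rationality and rational connectedness of the quotients}\label{sec:rat}

The next two lemmas are known. The first is due to Oguiso and Truong \cite{OT}; for the second, see \cite{KL}. We include short proofs.

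\begin{lemma}\label{three}
The threefold $E^3/\mu_6$ is rational.
\end{lemma}

\begin{proof}
Write $E$ as $y^2=x^3+1$. The group $\mu_6$ multiplies $x$ by cube roots of unity and, independently, $y$ by $\pm1$. Identify $E^3$ with the set of quadruples of points $(x_i,y_i)$ of $E$ with sum zero. By Abel's theorem, a general quadruple is cut out by a unique parabola $y=c(x^2+ax+b)$ with $c\neq0$. Thus
\[
(x^2+ax+b)^2-c^{-2}(x^3+1)=\prod_{i=1}^4(x-x_i).
\]
In terms of the elementary symmetric functions $e_j$ of $x_1,\ldots,x_4$, this means
\begin{equation}\label{coeff}
2b=e_2-a^2,\qquad 2ab=-e_3,\qquad c^{-2}=2a+e_1=b^2-e_4 .
\end{equation}
So $(x_1:x_2:x_3:x_4:a)$ defines a $\mu_6$-invariant rational map from $E^3$ to the cubic
\[
T=\{e_3+ae_2=a^3\}\subset\PP^4 .
\]
The equation of $T$ has degree $1$ in $x_4$. Its two coefficients are coprime, since the coefficient of $x_4$ is an irreducible quadric through the point $(0:0:0:1)$ of $\PP^3$, at which the other coefficient does not vanish. Hence $T$ is irreducible and rational.

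If we multiply $(x_1,\ldots,x_4,a)$ by $\lambda$, then $b$ is multiplied by $\lambda^2$, and the last equality in \eqref{coeff} is preserved only when $\lambda^3=1$. Moreover, $c$ is determined up to sign by $(x_1,\ldots,x_4,a)$. So a general fiber of our map has at most $6$ points, and $E^3/\mu_6\dashrightarrow T$ is birational.
\end{proof}

\begin{lemma}\label{five}
For $r\in\{2,3,5\}$, the variety $X_{r,1}$ is rationally connected.
\end{lemma}

\begin{proof}
Only finitely many points $x\in E^r$ have a non-trivial stabilizer in $\mu_6$. Let $m_x$ be its order, and let $\widetilde A$ be the blow-up of these points, with exceptional divisors $D_x$. The stabilizers act on $\widetilde A$ by reflections, so $Y=\widetilde A/\mu_6$ is smooth. By the Hurwitz formula, the pullback of $K_Y$ to $\widetilde A$ is $\sum_x(r-m_x)D_x$.

Through $0$ and a general point of $E^r$ there passes a smooth irreducible curve avoiding all the other blown-up points. Its strict transform has degree $r-6<0$ on this divisor. By the criterion of Miyaoka and Mori \cite{MM}, a smooth projective variety covered by curves of negative canonical degree is uniruled. Hence $X_{r,1}$ is uniruled.

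The maximal rationally connected fibration of $X_{r,1}$ (see \cite[Section IV.5]{Ko1}) therefore has a base of dimension less than $r$. It is preserved by every automorphism. By Proposition \ref{primitive}, the base is a point.
\end{proof}

\begin{theorem}\label{existence}
For $r\in\{2,3,5\}$ and $k\geq1$, the automorphism $f_{r,k}$ has positive entropy, and all its positive powers are primitive. The variety $X_{r,k}$, of dimension $rk$, is rational for $r=2,3$ and rationally connected for $r=5$.
\end{theorem}

\begin{proof}
The assertions on $f_{r,k}$ are \eqref{positive} and Proposition \ref{primitive}. By \eqref{sym}, $X_{r,k}$ is birational to $\Sym^kX_{r,1}$. It is dominated by $X_{r,1}^k$, so it is rationally connected by Lemma \ref{five}. The rationally connected surface $X_{2,1}$ is rational, and so is $X_{3,1}$ by Lemma \ref{three}. By Mattuck's theorem \cite{Ma}, every symmetric power of a rational variety is rational.
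\end{proof}

\section{Automorphisms induced from abelian varieties}\label{sec:kummer}

From now on, $A=V/\Lambda$ is any abelian variety and $F$ is any automorphism of the variety $A$. Write the characteristic polynomial of $dF$ on $\Lambda$ as $P_0P_1$, where $P_0$ is a product of cyclotomic polynomials and no root of $P_1$ is a root of unity. Then
\[
V=V_0\oplus V_1,\qquad V_i=\ker P_i(dF),
\]
and $V_i$ is the tangent space of an abelian subvariety $A_i$. This decomposition does not change when $F$ is replaced by a positive power.

\begin{lemma}\label{split}
Let $Z\subset A$ be an irreducible subvariety with $F(Z)=Z$. There is a subspace $W\subset V_1$ such that $T_zZ=(T_zZ\cap V_0)\oplus W$ at every smooth point $z$ of $Z$.
\end{lemma}

\begin{proof}
Let $S$ be the identity component of the group of translations preserving $Z$. Its tangent space $T_0S$ is stable under $dF$, so $T_0S=(T_0S\cap V_0)\oplus W$ with $W=T_0S\cap V_1$. By Ueno's theorem \cite[Section 10]{Ue}, $Z/S$ is a point or a variety of general type. Its automorphism group is therefore finite, and some power $F^m$ acts trivially on it. It follows that $(dF^m-1)T_zZ\subset T_0S$.

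Let $v=v_0+v_1\in T_zZ$ with $v_i\in V_i$. Then $(dF^m-1)v_1\in W$. The operator $dF^m-1$ is bijective on $V_1$ and on $W$, so $v_1\in W$. As $W\subset T_zZ$, the lemma follows.
\end{proof}

\begin{proposition}\label{kummer}
Let $f$ be a primitive automorphism of positive entropy of a smooth projective variety $X$, induced from an abelian variety. Then there are an abelian variety $A'$, a finite group $G$ of automorphisms of the variety $A'$, an automorphism $F'$ normalizing $G$, and a birational map $A'/G\dashrightarrow X$ under which $F'$ induces $f$.
\end{proposition}

\begin{proof}
Let $\varphi\colon A\dashrightarrow X$ be dominant with $\varphi\circ F=f\circ\varphi$. Choose these data with $\dim A$ minimal. Let $U\subset A$ be the largest open set on which $\varphi$ is defined and is a submersion. It is $F$-invariant. The scheme $R=U\times_XU$ is smooth, and
\[
T_{(x,y)}R=\{(v,w)\in V\oplus V: d_x\varphi(v)=d_y\varphi(w)\}.
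\]
Some power of $F\times F$ preserves every component of $R$. Lemma \ref{split}, applied to the closures of these components in $A\times A$, gives
\begin{equation}\label{TR}
T_{(x,y)}R=\bigl(T_{(x,y)}R\cap (V_0\oplus V_0)\bigr)\oplus W,
\end{equation}
where $W\subset V_1\oplus V_1$ depends only on the component containing $(x,y)$.

\emph{Step} 1. We show that $V_0=0$. The space $T_{(x,y)}R$ maps onto both factors $V$. So \eqref{TR} implies that $d_x\varphi(V_i)=d_y\varphi(V_i)$ for $(x,y)\in R$ and $i=0,1$. We thus obtain distributions $\FF_i=d\varphi(V_i)$ on the open set $\varphi(U)$. If $d_x\varphi(v_0)=d_x\varphi(v_1)$ with $v_i\in V_i$, then $(v_0,v_1)\in T_{(x,x)}R$. By \eqref{TR} we also have $(v_0,0)\in T_{(x,x)}R$, that is, $d_x\varphi(v_0)=0$. Hence $T_X=\FF_0\oplus\FF_1$ on $\varphi(U)$.

The distribution $\FF_1$ is $f$-invariant. It is a foliation with algebraic leaves, given by the images of the cosets of $A_1$. Such a foliation is tangent to the fibers of a dominant rational map, namely the map sending a general point to the Chow point of the closure of its leaf. This fibration is preserved by $f$. By primitivity, either $\FF_1=0$ or $\FF_0=0$.

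If $\FF_1=0$, then $\varphi$ factors through $A/A_1$. The automorphism induced by $F$ on this quotient has entropy zero by \eqref{entropy}, contrary to Theorem \ref{comparison}. So $\FF_0=0$, and $\varphi$ factors through $A/A_0$. By minimality, $A_0=0$.

\emph{Step} 2. Now \eqref{TR} says that every component of $R$ has constant tangent space. The diagonal of $U$ lies in one component, so
\[
\ker d_x\varphi=\{v\in V:(v,0)\in T_{(x,x)}R\}
\]
does not depend on $x\in U$. By Lemma \ref{linear}, it is the tangent space of an abelian subvariety. This subvariety is stable under $dF$, and $\varphi$ factors through the quotient by it. By minimality it is zero, so $\varphi$ is \'etale on $U$. Consequently the tangent space of each component of $R$ is the graph of a linear automorphism of $V$.

\emph{Step} 3. Let $\widetilde\varphi$ be the meromorphic map from $V$ to $X$ lifting $\varphi$, and let $\widetilde U\subset V$ be the preimage of $U$. Denote by $\Gamma$ the group of complex affine automorphisms $\sigma$ of $V$ such that $\widetilde\varphi\circ\sigma=\widetilde\varphi$. It contains $\Lambda$ and preserves $\widetilde U$. It acts freely on $\widetilde U$, because $\widetilde\varphi$ is locally injective there.

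Suppose that $x,y\in\widetilde U$ have the same image in $X$. By Step 2, near $(x,y)$ the preimage of $R$ is the graph of an affine automorphism of $V$ sending $x$ to $y$. By analytic continuation, this automorphism belongs to $\Gamma$. So $\Gamma$ acts simply transitively on each non-empty fiber of $\widetilde U\to X$, and $[\Gamma:\Lambda]=\deg\varphi$ is finite.

The translations in $\Gamma$ therefore form a lattice $\Lambda'\supset\Lambda$, normal and of finite index in $\Gamma$. Put $A'=V/\Lambda'$ and $G=\Gamma/\Lambda'$. Then $A'/G\dashrightarrow X$ is birational. A lift $\widetilde F$ of $F$ to $V$ satisfies $\widetilde\varphi\circ\widetilde F=f\circ\widetilde\varphi$, so it normalizes $\Gamma$ and $\Lambda'$. It induces the required automorphism $F'$.
\end{proof}

\section{Elements of small age and the dimensions prime to 30}\label{sec:age}

Let $g$ be an automorphism of finite order of the variety $A$. Write the eigenvalues of $dg$ as $e^{2\pi ix_j}$ with $0\leq x_j<1$. The \emph{age} of $g$ is $\age(g)=\sum_jx_j$. We denote by $B_g$ the abelian subvariety $(dg-1)(A)$. Its dimension is the number of non-zero $x_j$.

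Elements of small age were studied in \cite{KL,IL}. We only need the following estimate, which can be proved directly.

\begin{lemma}\label{age}
We have $\dim B_g\leq 6\age(g)$.
\end{lemma}

\begin{proof}
We may assume that $b=\dim B_g>0$. Let $x_1,\ldots,x_b$ be the non-zero exponents. The endomorphism $dg-1$ of $B_g$ is an isogeny of degree $\prod_{j=1}^b(2\sin\pi x_j)^2$, and this degree is at least $1$. Since $\log\sin\pi x$ is concave on $(0,1)$, we get
\[
2\sin\frac{\pi\age(g)}{b}\geq\prod_{j=1}^b(2\sin\pi x_j)^{1/b}\geq1 .
\]
As $0<\age(g)/b<1$, this forces $\age(g)/b\geq1/6$.
\end{proof}

\begin{theorem}\label{obstruction}
Let $X$ be a smooth projective uniruled variety of dimension $n$. If $X$ has a primitive automorphism $f$ of positive entropy induced from an abelian variety, then $n$ is divisible by $2$, $3$ or $5$.
\end{theorem}

\begin{proof}
By Proposition \ref{kummer}, we may assume that $X$ is birational to $A/G$, where $G$ is finite, and that $f$ is induced by an automorphism $F$ normalizing $G$.

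Suppose that every element of $G\setminus\{1\}$ with a fixed point has age at least $1$. Then $G$ contains no reflection, so $A\to A/G$ is \'etale in codimension $1$ and the canonical class of $A/G$ is torsion. The Reid--Tai criterion \cite{Re} states that a quotient singularity is canonical if all non-trivial elements of the local group have age at least $1$. Thus $A/G$ has canonical singularities, and some plurigenus of $X$ is non-zero. This is impossible, as $X$ is uniruled. Hence there is an element $g\in G$ with $0<\age(g)<1$. By Lemma \ref{age},
\[
1\leq\dim B_g\leq5 .
\]

Let $H\subset\mathrm{GL}(V)$ be generated by $dF$ and the linear parts of the elements of $G$. If $C\subset A$ is an $H$-stable abelian subvariety, then $f$ preserves the fibration $A/G\to(A/C)/G$. By primitivity, $C=0$ or $C=A$.

As $G$ is finite, some positive power of $F$ commutes with $G$. Its linear part $u$ is central in $H$. In particular, $B_g$ is $u$-stable. Choose a minimal non-zero $u$-stable abelian subvariety $B\subset B_g$. For each $\sigma\in H$, the subvariety $\sigma(B)$ is again minimal among the non-zero $u$-stable abelian subvarieties. The sum of all the $\sigma(B)$ is $H$-stable, so it equals $A$.

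Let $C$ be a sum of some of the $\sigma(B)$. The identity component of $C\cap\sigma(B)$ is $u$-stable, so it is $0$ or $\sigma(B)$. Adding $\sigma(B)$ to $C$ therefore increases the dimension by $0$ or by $\dim B$. It follows that $\dim B$ divides $n$.

If $\dim B=1$, then $u$ has finite order on each of the elliptic curves $\sigma(B)$. All eigenvalues of $dF$ are then roots of unity, and $h(f)=0$ by \eqref{entropy} and Theorem \ref{comparison}. So $2\leq\dim B\leq5$, and the theorem follows.
\end{proof}

\section{Relation to the Ueno--Campana fivefold}\label{sec:rest}

Among the dimensions prime to $6$, only the multiples of $5$ can be reached from abelian varieties. In these dimensions the curve $E$ and the group $\mu_6$ cannot be avoided.

\begin{proposition}
In the proof of Theorem \ref{obstruction}, suppose that $n$ is prime to $6$. Then $B_g\simeq E^5$, the linear part of $g$ acts on it as the scalar $e^{\pi i/3}$, and $A$ is isogenous to $E^n$.
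\end{proposition}

\begin{proof}
We must have $\dim B=5$, so $B=B_g$. Since $dg$ commutes with $u$ and $B$ is minimal, the minimal polynomial of $dg$ on $H_1(B,\QQ)$ is a single cyclotomic polynomial $\Phi_m$ with $m\geq2$. Its degree divides $10$, so $m\in\{2,3,4,6,11,22\}$.

For $m\leq4$, the age of $g$ is at least $5/4$. For $m=11$ and $m=22$, the five eigenvalues of $dg$ on $B$ are distinct primitive $m$-th roots of unity, so the age is at least $15/11$ and $25/22$, respectively. Hence $m=6$, and $\age(g)<1$ forces all five exponents to be $1/6$. The lattice of $B$ is then a free $\OO$-module of rank $5$ on which $\OO$ acts by complex scalars, so $B\simeq E^5$. Finally, $A$ is the sum of the $\sigma(B)$.
\end{proof}

The quotient $E^5/\mu_6$ is known as the Ueno--Campana fivefold. Mellit \cite{Me} gave heuristic and computational evidence for its rationality, which we do not use. By \eqref{sym} and Mattuck's theorem, its rationality implies that of all the $X_{5,k}$. In the dimensions prime to $30$, Theorem \ref{obstruction} shows that any example must be of a different kind. The first such case is the following.

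\begin{question}
Is there a smooth projective rationally connected variety of dimension $7$ with a primitive automorphism of positive entropy?
\end{question}

\end{document}
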